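# Recognizing well-covered graphs is hard without triangles and polynomial without 4-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is *well-covered* if all its maximal independent sets have the same size. Well-covered graphs with neither triangles nor 4-cycles were characterized in 1993, but the complexity of recognition has remained open when only one of these cycles is excluded. We settle both cases. Recognition is coNP-complete for triangle-free graphs, even 3-colourable ones. For graphs with no 4-cycle it takes time O(n^{7/2}).

## 1. Introduction

Graphs are finite and simple. *C₄-free* means having no 4-cycle as a subgraph, induced or not.

### Previous results

Recognizing well-covered graphs is coNP-complete (Chvátal and Slater [4]; Sankaranarayana and Stewart [19]). It is polynomial for bipartite graphs [18], graphs of bounded degree [3], and graphs of girth at least 5 (Finbow, Hartnell and Nowakowski [8]).

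**Triangle-free graphs.** The problem of characterizing well-covered graphs of girth 4 goes back to Plummer's survey [17]. Feghali, Marin and Watrigant [7, Problem 3] ask for the complexity of recognizing well-covered triangle-free graphs. They note that the question is open even for K_t-free graphs and for graphs of chromatic number t, for every fixed t ≥ 3 (see also [1]). The complexity of recognizing well-covered graphs with well-covered complement is asked in [7, 11]. A characterization of triangle-free Cohen–Macaulay graphs is requested in [10, Question 7.2].

**C₄-free graphs.** Brown, Nowakowski and Zverovich [2] studied the structure of well-covered C₄-free graphs. Polynomial recognition was known under extra hypotheses, such as the absence of triangles [8] or of 5-cycles [9]. Levit and Tankus [13] record the C₄-free case as open, and conjecture that recognition is polynomial when 6-cycles are also excluded. They treat the relevant local obstructions when cycles of lengths 4, 6 and 7 are all excluded [14]. They also show that detecting the closely connected *relating edges* is NP-complete in C₄-free graphs [15].

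### New results

**Theorem A.** Deciding whether a graph is well-covered is coNP-complete for connected graphs of girth 4, even when a proper 3-colouring is given. Under the Exponential Time Hypothesis, it cannot be done in time 2^{o(n)}.

Thus well-covered graphs of girth 4 have no good characterization unless NP = coNP. Corollary 3 gives hardness results for the complement and Cohen–Macaulay problems as well.

A set S *dominates* a set A if A ⊆ N[S].

**Theorem B.** There is an absolute constant k such that a C₄-free graph G is well-covered if and only if the following holds.

> For every induced path c–x–d, some set A ⊆ (N(c) ∪ N(d)) ∖ N[x] with |A| ≤ k is not dominated by any independent set of G − N[{c,x,d}].

Moreover, one can decide in time O(n^{7/2}) whether an n-vertex C₄-free graph is well-covered.

This proves the conjecture of [13] without its hypothesis on 6-cycles. The constant k comes from Ramsey's theorem. Both it and the constant in the running time are very large.

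### The underlying idea

A vertex x is *shedding* if no independent set of G − N[x] dominates N(x).

Deniz and Ekim [5] characterize the equimatchable graphs that remain equimatchable after any edge is deleted. Apart from trivial components, their line graphs are the well-covered line graphs in which every vertex is shedding. Their method reduces this global property to small configurations left over by a nearly maximal matching. In the bipartite case they certify it by exhibiting subsets of neighbourhoods that no matching can saturate.

The certificates in Theorem B are similar, with domination by an independent set in place of saturation by a matching. In C₄-free graphs we use an exchange lemma, show that every vertex of large degree is shedding, and deduce that certificates of bounded size exist. In triangle-free graphs, shedding vertices instead serve as the terminals of a hardness construction.

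### Notation

A *facet* is a maximal independent set, and α is the independence number. For an independent set S, the *localization* at S is G_S = G − N[S]. Its facets are exactly the sets F ∖ S, where F is a facet of G containing S. Hence localizations of well-covered graphs are well-covered. We write S + v and S − v for adding and removing one vertex.

## 2. Triangle-free graphs

### The construction

Let Φ be a CNF formula with clauses numbered 1,…,m, where m ≥ 1. We assume that:

- each clause has three literals, with repetitions allowed;
- each clause is entirely positive or entirely negative;
- the positive clauses come first.

3-SAT reduces to this form with a linear increase in size. For each variable y, introduce a variable y′, replace ¬y by y′ throughout, and then add the clause (¬y ∨ ¬y′ ∨ ¬y′).

The graph G = G(Φ) has nine vertices for each clause i. Three are *terminals*, forming the set T_i = {t_i¹, t_i², t_i³}, and are labelled by the literals of the clause. The other six are b_i, c_i, u_i, u_i′, v_i, v_i′. The edges are:

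1. u_i u_i′, v_i v_i′, t_i¹u_i′, t_i²u_i, t_i²v_i′, t_i³u_i and t_i³v_i, for each i;
2. b_i t and c_i t, for each i and each t ∈ T_i;
3. b_j c_i, whenever j < i;
4. tt′, whenever the terminals t and t′ carry complementary literals.

Put T = T_1 ∪ … ∪ T_m.

Joining gadgets at shedding vertices is a device from [8]. A clause gadget without c_i is one of Pinter's 1-well-covered graphs of girth 4 [16]. The proofs below do not rely on either paper.

**Lemma 1.** G is connected, has girth 4, and has an explicit proper 3-colouring.

*Proof.* Each clause gadget is connected, and b_1 is adjacent to every c_i with i > 1. So G is connected.

The graph G − T is bipartite, so any triangle contains a terminal t, say t ∈ T_i. The neighbours of t are b_i, c_i, at most one end of each of u_i u_i′ and v_i v_i′, and the terminals with the complementary label. The latter lie outside T_i and all have the same label. Thus N(t) is independent, and G has no triangle. It contains the 4-cycle b_1 t_1¹ c_1 t_1².

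Give (b_i, c_i, T_i) the colours (1,2,3) if clause i is positive, and (2,3,1) if it is negative. Colour the ends of u_i u_i′, and those of v_i v_i′, with the two colours not used on T_i. Since positive clauses come first, edges of type 3 receive the colours (1,2), (1,3) or (2,3). Edges of type 4 receive the colours 3 and 1. ∎

**Lemma 2.** A facet of G has size 3m if it meets every T_i, and size 3m + 1 otherwise.

*Proof.* For an independent set X ⊆ T, put

I = {i : X ∩ T_i = ∅} and R_X = G − (T ∪ N[X]).

If F is a facet of G and X = F ∩ T, then F ∖ X is a facet of R_X.

The graph R_X is the disjoint union of H_I = G[{b_i, c_i : i ∈ I}] and the surviving parts of the edges u_i u_i′ and v_i v_i′. The table lists these parts, omitting the index i.

| X ∩ T_i | Surviving components |
|---|---|
| ∅ | {u,u′}, {v,v′} |
| t¹ | {u}, {v,v′} |
| t² | {u′}, {v} |
| t³ | {u′}, {v′} |
| t¹, t² | {v} |
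| t¹, t³ | {v′} |
| t², t³ | {u′} |
| t¹, t², t³ | none |

Each listed component contributes exactly one vertex to F. So F has two vertices in T_i ∪ {u_i,u_i′,v_i,v_i′} if i ∈ I, and three otherwise. This accounts for 3m − |I| vertices, and finishes the case I = ∅.

Suppose I ≠ ∅. In an independent set of H_I, every index of a c-vertex is at most every index of a b-vertex. The set is therefore contained in

{c_i : i ∈ I, i ≤ s} ∪ {b_i : i ∈ I, i ≥ s}

for some s ∈ I. Each of these sets is independent and has size |I| + 1. Hence every facet of H_I has size |I| + 1, and |F| = 3m + 1. ∎

**Proof of Theorem A.** Two facets of different sizes certify a negative answer, so the problem is in coNP.

A facet containing b_1,…,b_m avoids T and so has size 3m + 1. By Lemma 2, G fails to be well-covered exactly when some independent set meets every T_i. By the edges of type 4, this happens exactly when Φ is satisfiable. Together with Lemma 1, this proves coNP-hardness.

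Since G has 9m vertices, the time lower bound follows from the sparsification lemma [12]. ∎

### Consequences

A graph is *vertex decomposable* if it is edgeless, or has a shedding vertex v such that G − v and G − N[v] are vertex decomposable. It is *Cohen–Macaulay* over a field if its independence complex is. We use three standard facts (see [20]):

- Disjoint unions of vertex decomposable graphs are vertex decomposable.
- A well-covered vertex decomposable graph is Cohen–Macaulay over every field.
- A Cohen–Macaulay graph is well-covered.

**Corollary 3.**

(a) For every fixed t ≥ 3, recognizing well-covered graphs is coNP-complete among K_t-free graphs and among graphs of chromatic number t.

(b) Deciding whether a graph and its complement are both well-covered is coNP-complete.

(c) Over any fixed field, deciding whether a 3-colourable triangle-free graph is Cohen–Macaulay is coNP-hard.

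*Proof.* For (a), use G(Φ) and its disjoint union with K_t, respectively. For (b), every maximal clique of G(Φ) has size 2, so its complement is always well-covered.

For (c), it suffices to show that G = G(Φ) is always vertex decomposable.

We claim that for t ∈ T_i, no independent set S of G − N[t] dominates all non-terminal neighbours of t. Suppose S does. It dominates b_i and c_i but contains neither. It cannot contain both some b_j with j < i and some c_l with l > i, since these are adjacent. So S contains a terminal of T_i − t.

- If t = t_i¹, then S contains t_i² or t_i³. Thus u_i ∉ S, and u_i′ is undominated.
- If t = t_i², then dominating v_i′ forces v_i ∈ S. Thus t_i³ ∉ S, so t_i¹ ∈ S and u_i′ ∉ S. Now u_i is undominated.
- The case t = t_i³ is symmetric, with v_i and v_i′ exchanged.

This proves the claim.

Now consider a graph G − (N[X] ∪ Y), where X, Y ⊆ T and X is independent. Every terminal in it is shedding, since a set witnessing the contrary, together with X, would contradict the claim. Deleting such a terminal, or its closed neighbourhood, gives a graph of the same form. By induction on the number of remaining terminals, we need only treat the graphs R_X.

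These are disjoint unions of copies of K_1, copies of K_2, and one graph H_I. If |I| ≤ 1, then H_I is edgeless. Otherwise let i < j be the two smallest elements of I. The only neighbour of c_j in H_I is b_i, so b_i is shedding in H_I. The graph H_I − N[b_i] is edgeless, and H_I − b_i is H_{I−i} plus an isolated vertex. Induction on |I| finishes the proof. ∎

## 3. The structure of well-covered C₄-free graphs

Throughout this section, G is well-covered and C₄-free. We repeatedly use the following restatement of C₄-freeness.

**(★)** If u ≠ v, then u has at most one neighbour in N(v).

For a facet F and a vertex u ∈ F, define

P_F(u) = {v ∉ F : N(v) ∩ F = {u}}.

The members of this set are the *F-partners* of u. Two nonadjacent partners could replace u and enlarge F. So P_F(u) is a clique, and (★) gives |P_F(u)| ≤ 2.

A vertex u is non-shedding exactly when P_F(u) = ∅ for some facet F containing u.

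Call v a *critical neighbour* of u if v ∈ P_F(u) for some facet F. In a well-covered graph, this says that uv is a relating edge in the sense of [2]. Our goal is the following bound.

**Theorem C.** There is an absolute constant D such that every vertex of a well-covered C₄-free graph has fewer than D critical neighbours.

**Lemma 4 (exchange).** Let F be a facet, let v ∉ F, and put B = N(v) ∩ F. There are b₀ ∈ B and vertices a_b ∈ P_F(b) ∖ N[v], for b ∈ B − b₀, such that

(F ∖ B) ∪ {v} ∪ {a_b : b ∈ B − b₀}

is a facet.

*Proof.* Extend (F ∖ B) + v to a facet. This adds exactly |B| − 1 vertices, all outside F ∪ N[v]. Each added vertex has a neighbour in F, and all its neighbours in F lie in B. By (★) it has exactly one, so it is a partner of a vertex of B. Since partner sets are cliques, different added vertices are partners of different vertices of B. ∎

Call a vertex *small* if its degree is at most 68.

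**Lemma 5.** Every non-shedding vertex is small.

*Proof.* Suppose x is non-shedding and has degree at least 69. By (★), G[N(x)] has maximum degree at most 1. So it contains an independent set C with |C| ≥ 35.

Call a facet F *full* if x ∈ F and every neighbour of x has a neighbour in F − x. A full facet exists. If F is full and S ⊆ F − x, then F ∖ S is a full facet of G_S.

*Step 1: normalization.* Take a full facet F. For each vertex of N(x) ∖ C choose a neighbour in F − x, and localize at the chosen vertices. By (★), no vertex of C is deleted. We may therefore assume N(x) = C.

Call a vertex *remote* if it lies outside N[C]. If a full facet contains a remote vertex, localize at that vertex. This preserves x, C and the existence of a full facet. Repeating this, we may assume:

**(R)** No full facet contains a remote vertex.

For a full facet F, let E(F) consist of those w ∈ F − x that are the only neighbour in F − x of some vertex of C.

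*Step 2: |E(F)| ≤ 5 for every full facet F.* Suppose w_1,…,w_6 ∈ E(F) are distinct. There are distinct c_1,…,c_6 ∈ C with N(c_i) ∩ F = {x, w_i}. Apply Lemma 4 to c_i. As x has no F-partner, there is a vertex q_i ∈ P_F(w_i) ∖ N[c_i]. The q_i are distinct and lie outside N[x].

For i ≠ j, the set

(F ∖ {x, w_i, w_j}) ∪ {c_i, c_j, q_i, q_j}

has α + 1 vertices, so it contains an edge. That edge must be q_i q_j, q_i c_j or q_j c_i.

By (★), each q_i has at most one neighbour in C. So at least 15 − 6 = 9 pairs q_i q_j are edges. By convexity, a graph with six vertices and at least nine edges has at least 18 paths of length two. It has only 15 pairs of vertices, so some pair has two common neighbours. This contradicts (★).

*Step 3: a further localization.* Let Z be the intersection of the sets E(F) over all full facets F. By Step 2, |Z| ≤ 5.

In G_Z, the neighbourhood C′ of x has size at least 30. The full facets of G_Z are exactly the sets F ∖ Z with F full in G, and E(F ∖ Z) = E(F) ∖ Z.

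Property (R) persists in G_Z. Indeed, by (R) in G, each vertex of F ∖ (Z + x) has a neighbour in C. That neighbour lies in C′, because a vertex of C adjacent to some z ∈ Z has no other neighbour in F − x.

Replacing G and C by G_Z and C′, we may assume that (R) holds, that |C| ≥ 30, and that no vertex belongs to every E(F).

*Step 4: there are at most 25 remote vertices.* We first show that each remote vertex u has a neighbour in E(F), for every full facet F. Suppose not. By (★), u is adjacent to at most one neighbour of each c ∈ C. So each c ∈ C still has a neighbour other than x in F ∖ N(u). Then (F ∖ N(u)) + u extends to a full facet, contradicting (R).

Fix a full facet F. For w ∈ E(F), choose a full facet F′ with w ∉ E(F′). Every remote neighbour of w is a common neighbour of w and a vertex of E(F′). By (★) and Step 2, w has at most five remote neighbours. Summing over w ∈ E(F) gives the bound.

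*Step 5: counting.* A facet containing C consists of C and remote vertices, so α ≤ |C| + 25.

In a full facet F, the sets N(c) ∩ (F − x), for c ∈ C, are nonempty and pairwise disjoint. At most five are singletons, so α ≥ 1 + 2|C| − 5.

Together these give |C| ≤ 29, a contradiction. ∎

**Lemma 6.** If F is a facet, x ∈ F and |P_F(x)| ≤ 1, then {x} ∪ P_F(x) contains a small vertex.

*Proof.* If P_F(x) = ∅, apply Lemma 5. So let P_F(x) = {y}, and suppose neither x nor y is small. By Lemma 5, both are shedding.

Put J = F − x. The vertices not dominated by J are exactly x and y, so the roles of x and y are symmetric. Put C = N(x) ∖ N[y] and C′ = N(y) ∖ N[x]. We may assume |C| ≤ |C′|. By (★), |C| ≥ 67.

For each c ∈ N(x) − y, choose a neighbour w_c ∈ J. Every c′ ∈ C′ is adjacent to some w_c. Otherwise c′ and the chosen vertices would form an independent set outside N[x] dominating N(x).

If z is a common neighbour of x and y, then w_z has no neighbour in C′, by (★). For c ∈ C, the vertex w_c has at most one neighbour in C′. It follows that |C| = |C′|, and that there is a bijection π: C → C′ with w_c adjacent to π(c).

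This holds for every choice of the vertices w_c. If some c ∈ C had a second neighbour w ∈ J, then replacing w_c by w would show that w is adjacent to π(c). The vertices c and π(c) would then have two common neighbours. So each vertex of C has exactly one neighbour in J. Since |C| = |C′|, the same holds for C′ by symmetry.

By (★), we can choose distinct c, d ∈ C such that neither cd nor π(c)π(d) is an edge. There are no edges between C and C′, as such an edge would form a 4-cycle with xy. Hence

(J ∖ {w_c, w_d}) ∪ {c, d, π(c), π(d)}

is an independent set of size α + 1, a contradiction. ∎

**Lemma 7.** For every s there is a number ρ(s) such that, in any list of ρ(s) independent sets of size at most s in a C₄-free graph, some four have independent union.

*Proof.* Enumerate each set as X_i = {x_i¹, x_i², …}. Give a pair i < j the colour 0 if X_i ∪ X_j is independent. Otherwise give it a colour (p,q) such that x_i^p is adjacent to x_j^q.

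At most s² + 1 colours are used. By Ramsey's theorem, if the list is long enough, there are i < j < k < l whose six pairs have the same colour.

Suppose this colour is (p,q). Then x_i^p ≠ x_j^p, since only the first is adjacent to x_j^q. Also x_k^q ≠ x_l^q, since only the second is adjacent to x_k^p. Both x_i^p and x_j^p are adjacent to both x_k^q and x_l^q, which gives a 4-cycle. So the colour is 0. ∎

We need one further observation. Let c ∈ P_F(x). The set F − x avoids N[x] ∪ N[c] and dominates N(c) ∖ N[x]. Consequently:

**(W)** If c is a critical neighbour of x and A ⊆ N(c) ∖ N[x], then A is dominated by an independent set of size at most |A| that avoids N[x] ∪ N[c].

**Lemma 8.** Every vertex has fewer than M = ρ(68) small critical neighbours.

*Proof.* Suppose x has M of them. For each such neighbour c, apply (W) to N(c) ∖ N[x]. This gives a set W_c of size at most 67.

By Lemma 7, there are distinct c and d such that W_c ∪ W_d ∪ {c,d} is independent. Extend W_c ∪ W_d ∪ {x} to a facet F. It contains no neighbour of c or d other than x. So c and d are nonadjacent F-partners of x, a contradiction. ∎

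**Proof of Theorem C.** Put D = ρ(M), and suppose x has D critical neighbours. For each such neighbour c, apply (W) to the set of small critical neighbours of c outside N[x]. By Lemma 8, the resulting set W_c has size less than M.

Apply Lemma 7 to the sets W_c + c. We obtain a set C of four critical neighbours of x, and a facet F₀ containing W_c + c for every c ∈ C.

Put B = N(x) ∩ F₀ and I = F₀ ∖ B. Then C ⊆ B, and W_c ⊆ I for every c ∈ C. Lemma 4 gives a vertex b₀ ∈ B and a facet

F = I ∪ {x} ∪ {a_b : b ∈ B − b₀}, where a_b ∈ P_{F₀}(b) ∖ N[x].

For c ∈ C − b₀, put K_c = {a_c} ∪ P_F(a_c). Every v ∈ K_c satisfies N[v] ∩ F = {a_c}. In particular, the sets K_c are pairwise disjoint. We claim that each of them meets P_{F₀}(b₀).

Let v ∈ K_c. Then v lies outside N[I] ∪ N[x], so it has a neighbour in B by the maximality of F₀. By (★), v ∈ P_{F₀}(b) for some b ∈ B. If b ∉ {c, b₀}, then v is equal or adjacent to a_b, because P_{F₀}(b) is a clique. This contradicts N[v] ∩ F = {a_c}. Therefore

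K_c ⊆ P_{F₀}(c) ∪ P_{F₀}(b₀).

Suppose K_c ⊆ P_{F₀}(c). Then |K_c| ≤ 2, so K_c contains a small vertex by Lemma 6. That vertex is a small critical neighbour of c outside N[x]. It is therefore dominated by W_c ⊆ I, although K_c avoids N[I]. This proves the claim.

Since |C − b₀| ≥ 3, we obtain |P_{F₀}(b₀)| ≥ 3, a contradiction. ∎

## 4. The recognition algorithm

Now let G be any C₄-free graph. For an induced path Q = c–x–d, put

Z_Q = (N(c) ∪ N(d)) ∖ N[x] and O_Q = V(G) ∖ N[{c,x,d}].

Call Q *bad* if some independent subset of O_Q dominates Z_Q. The next lemma is the standard minimal-obstruction argument (compare [3, 14]).

**Lemma 9.** G is well-covered if and only if it has no bad path.

*Proof.* Suppose an independent set S ⊆ O_Q dominates Z_Q. Extend S + x to a facet F. Then (F − x) ∪ {c,d} is a larger independent set, so G is not well-covered.

Conversely, suppose G is not well-covered. Choose a non-well-covered localization H = G_S with the fewest vertices. For each vertex v of H, the graph H − N[v] is well-covered. So all facets of H containing v have the same size.

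Take facets X and Y of H with |X| < |Y|. If some p ∈ X and q ∈ Y were equal or nonadjacent, a facet containing both would have both size |X| and size |Y|. Hence X and Y are disjoint and completely joined.

As H is nonempty, |Y| > |X| ≥ 1. So C₄-freeness forces X = {x} for some vertex x. Choose distinct c, d ∈ Y and let Q = c–x–d. Then S ⊆ O_Q. Since S + x is a facet of G, the set S dominates Z_Q. ∎

**Proof of Theorem B.** Put k = 2D. For each induced path Q = c–x–d, start with A = ∅ and repeat the following steps.

1. Search for an independent subset of O_Q dominating A. If there is none, declare Q *certified* and move to the next path.
2. Extend the set found to a facet J of G[O_Q].
3. If J dominates Z_Q, or if |A| = k, reject G. Otherwise add to A a vertex of Z_Q not dominated by J.

Accept G if every path is certified.

*Correctness.* A certified path is not bad. So an accepted graph is well-covered, by Lemma 9. For the same reason, the condition stated in Theorem B implies that G is well-covered.

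Now suppose G is well-covered. By Lemma 9, J never dominates Z_Q. Let a be a vertex added in step 3, and assume by symmetry that a is adjacent to c. Extend J ∪ {c,d} to a facet F of G. Since J is maximal in G[O_Q], we have F ⊆ J ∪ N(x).

The vertex a has no neighbour in J. By (★), its only neighbour in N(x) is c. Hence a ∈ P_F(c).

So every vertex added to A is a critical neighbour of c or d. Each added vertex is new, because J dominates the current A. By Theorem C, |A| stays below k. The algorithm therefore certifies every path, and its final sets A are the sets required in Theorem B.

*Running time.* Precompute the adjacency matrix. For step 1, put L_a = N(a) ∩ O_Q for each a ∈ A.

First consider the vertices a with |L_a| < k. Try all choices of one vertex from each of their lists, allowing repetitions. There are at most k^k choices. If none forms an independent set, then A cannot be dominated as required.

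If some choice is independent, process the remaining vertices a ∈ A one at a time. Fewer than k vertices have been chosen so far, and by (★) each has at most one neighbour in L_a. Since |L_a| ≥ k, some vertex of L_a has no chosen neighbour. Choose it.

Each path therefore takes time O(n + |E(G)|). By (★), a path of length two is determined by its ends, so there are O(n²) paths. The same fact gives Σ_v deg(v)(deg(v) − 1) ≤ n(n − 1), and hence |E(G)| = O(n^{3/2}). The total time is O(n^{7/2}). ∎
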